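# Einstein–Dirac solitons of arbitrary redshift: global existence, critical mass and the singular limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finster, Smoller and Yau found particle-like solutions of the Einstein–Dirac equations numerically. Their existence has been proved only near the Newtonian limit. For every even number of fermions and every number of nodes, we construct a connected family of smooth solitons on which the central redshift takes every positive value. We prove that the mass is bounded, so that there is a critical fermion mass. As the redshift tends to infinity, the solitons converge along subsequences to singular solitons with an explicit power-law centre. Infinitely many members of the family carry a static zero mode at fixed mass.

## 1. Introduction

### Previous results

Finster, Smoller and Yau [1] computed static, spherically symmetric bound states of two gravitating Dirac fermions. They found ground and excited states far into the strong-field regime, a largest fermion mass, and a spiral in the mass–energy diagram. The computations were extended to any even number of fermions in [2, 4]. Bakucz Canário, Lloyd, Horne and Hooley [3] found an exact power-law solution of the massless equations and computed states of infinite central redshift.

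To our knowledge, all previous existence proofs are perturbative. Bird [5] constructed small solutions. Stuart [6] and Rota Nodari [7] obtained the two-fermion ground state near the Newtonian limit from the Choquard ground state, using the implicit function theorem. The results below require no smallness and no numerical input.

### The equations

Set $\hbar=c=1$. Let $2k$ fermions of mass $m$ fill the positive-parity shell of angular momentum $k-\frac12$, where $k\ge1$ is an integer. The case $k=1$ is that of [1, 6, 7]. We write
$$g=-\frac{\omega^2}{m^2}L^2dt^2+\frac{r^2}{m^2}(d\tau^2+g_{S^2}),\qquad 
\Psi_\mu=\mathrm{const}\cdot\frac{e^{-i\omega t}}{r\sqrt L}\binom{u\,\chi^\mu_{k-1}}{iv\,\chi^\mu_{k}} .$$
Here the $\chi$ are the spinor harmonics, and $r,L,u,v$ are real functions of $\tau\in\mathbb R$. The isotropic radius is $R=e^\tau$. A prime denotes $d/d\tau$. Put
$$N=\frac{r'}r,\quad y=\frac{L'}L,\quad \kappa=N+y,\quad x=\frac rL,\quad B=rL,$$
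$$u+iv=\sqrt Q\,e^{i\theta},\quad J=\frac QB,\quad D=xJ,\quad a=L\cos2\theta .$$
The Einstein–Dirac equations are
$$\begin{aligned}u'&=ku-(x+r)v,& 2N'&=1-N^2-D,\\ v'&=(x-r)u-kv,& y'&=D(1-a/2)-\kappa y,\end{aligned}\tag{1}$$
together with the constraint
$$N^2+2Ny-1=J\theta',\qquad\text{where}\quad \theta'=x(1-a)-k\sin2\theta .\tag{2}$$

Where $N>0$, these are the equations of [2, §II] and the angular Einstein equation that they imply. The dictionary is $T=m/(\omega L)$, $\sqrt A=N$, $(u,v)=m\sqrt{16\pi Gk/\omega}\,(\alpha,\beta)$, and the area radius is $r/m$. Our solutions are analytic and have $N>0$ near the centre, so they solve the full field equations everywhere. The energy density is $m^2D/(8\pi Gr^2)$.

Solutions that are regular at the centre have two parameters (see §2):
$$\ell=\lim_{\tau\to-\infty}L>0,\qquad b=\lim_{\tau\to-\infty}Dx^{-2k}>0 .$$
A **soliton** is a regular solution on all of $\mathbb R$ such that $L$ is nondecreasing and bounded, and $N\to1$, $Q\to0$ as $\tau\to\infty$. The monotonicity of the lapse is a characteristic feature of the numerical solutions [2]. Let $Z_n$ be the set of $(\ell,b)$ giving a soliton for which $u$ has exactly $n$ zeros, or *nodes*. Lemma 2 shows that these are asymptotically flat, horizon-free solutions on $\mathbb R^4$ with exponentially decaying spinors.

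Put $M=r(1-N^2)/2$, and denote limits at $\tau=\infty$ by a subscript. The frequency, ADM mass and central redshift are
$$\omega=\frac m{L_\infty},\qquad M_{\rm ADM}=\frac{M_\infty}{Gm},\qquad z=\frac{L_\infty}{\ell}-1 .$$
Each spinor has norm one exactly when
$$\mathcal N:=\int_{\mathbb R}xQ\,d\tau=4kGm^2.$$

### Results

Fix $k\ge1$ and $n\ge0$.

**Theorem 1 (every redshift).** The set $Z_n$ contains a connected set on which $\ell$ takes every value in $(0,1)$ and $z$ takes every value in $(0,\infty)$. For $k=1$ the central density also takes every positive value on this set. As $\ell\to1$ in $Z_n$, we have $z\to0$, $\omega/m\to1$ and $M_\infty\to0$.

**Theorem 2 (critical mass).** There is $C=C(k,n)$ such that on all of $Z_n$
$$M_{\rm ADM}\le \frac{C}{Gm},\qquad \mathcal N\le C,\qquad \frac mC\le\omega<m .$$
There are $0<m_1\le m_2<\infty$ such that normalized $n$-node solitons exist for every $m\in(0,m_1)$ and for no $m>m_2$.

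**Theorem 3 (infinite redshift).** Every sequence in $Z_n$ with $z\to\infty$ has a subsequence that, after translations in $\tau$, converges locally uniformly to a solution of (1)–(2) on $\mathbb R$. The limit is asymptotically flat and has a nonzero, exponentially decaying spinor with at most $n$ nodes. The quantities $M_\infty,L_\infty,\mathcal N$ converge to those of the limit. As $\tau\to-\infty$, the limit satisfies $r\to0$ and
$$\frac{2M}r\to\frac23,\qquad D\to\frac23,\qquad \frac rL\to\sqrt{k^2-\tfrac13},\qquad \cos2\theta\to\frac1{k\sqrt3}.$$

In particular, infinite-redshift ground states with the power-law centre of [3] exist for every $k$.

A **static zero mode** of a soliton is a solution of the linearized equations, generated by some $(\delta\ell,\delta b)\ne0$, for which $\delta u,\delta v$ decay exponentially and $\delta M,\delta L$ have limits at infinity.

**Theorem 4 (zero modes).** For every $(c_1,c_2)\ne(0,0)$ there is a sequence in $Z_n$ with $z\to\infty$, each member of which has a static zero mode with $c_1\delta M_\infty+c_2\delta(\omega/m)=0$.

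This is the infinitesimal form of the spiral. If the solitons form a smooth curve whose tangents are the only zero modes, then mass and frequency each have infinitely many critical points on it.

**What is not proved.** We do not prove that $Z_n$ is a smooth curve, that $z$ determines the soliton, or that any soliton is stable. The coordinates of [1] require the area radius to be monotone. We verify this for $z\le\sqrt2$ (§5). For larger $z$ the solutions are smooth in isotropic coordinates, and we do not exclude critical points of the area radius.

**Sources of ideas.** Shooting with a rotation angle was used for boson stars by Bizoń and Wasserman [8]. The use of $\tau,N,\kappa$ to pass through $N=0$ comes from Breitenlohner, Forgács and Maison [9]. Deducing degenerate solutions from a divergent index follows Dancer [10]. The main new ingredients are the exit criterion of Lemma 1, the estimates of §4, and the Lyapunov function of Lemma 11.

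## 2. Identities and regular solutions

Put
$$S=u^2-v^2,\quad U=2uv,\quad K=By,\quad \xi=N-y,\quad \zeta=2N+y .$$
From (1),
$$Q'=2kS-2rU,\qquad S'=2kQ-2xU,\qquad U'=2xQ(\cos2\theta-L),\tag{3}$$
$$L'=K/r,\qquad K'=xQ(1-a/2),\qquad M'=rND/2,\tag{4}$$
$$2\kappa'=1-\kappa^2-y^2+D(1-a),\qquad \zeta'=1-\tfrac14(3\kappa^2+\xi^2)-\tfrac12Da,\tag{5}$$
$$a'=ya+2L\sin2\theta\,\big(x(a-1)+k\sin2\theta\big).\tag{6}$$

System (1) is Hamiltonian, with
$$\begin{aligned}\Omega&=d(2B\kappa)\wedge d\ln r+d(2BN)\wedge d\ln L-dQ\wedge d\theta,\\ \mathcal H&=2NK-2LM-(xQ-rS-kU).\end{aligned}\tag{7}$$
The constraint (2) says $\mathcal H=0$.

The *reduced state* $(x,r,N,y,\hat u,\hat v)$, where $(\hat u,\hat v)=(u,v)/\sqrt B$, obeys an autonomous polynomial system. Indeed $J=\hat u^2+\hat v^2$, $Da=r(\hat u^2-\hat v^2)$, and
$$x'=\xi x,\qquad \hat u'=(k-\tfrac\kappa2)\hat u-(x+r)\hat v,\qquad \hat v'=(x-r)\hat u-(k+\tfrac\kappa2)\hat v .\tag{8}$$
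This system and its constraint make sense also when $x=0$ or $r=0$. We will use the following fact.

**(V)** *A constrained solution on $\mathbb R$ with $J\equiv0$ and $|N|\le1$ has $N\equiv\pm1$ and $y\equiv0$.*

Otherwise $2N'=1-N^2$ would force $N$ to cross zero, contradicting $N^2+2Ny=1$.

To construct regular solutions, substitute
$$x=R\tilde x,\qquad r=\ell R\tilde r,\qquad \hat u=\sqrt b\,R^{k-1/2}\tilde u,\qquad \hat v=\sqrt b\,R^{k+1/2}\tilde v .$$
Then $X=(\tilde x,\tilde r,\tilde u,\tilde v,N,y)$ solves a polynomial system $R\,dX/dR=f(X,R^2,\ell,b)$. At $R=0$, $f$ vanishes at
$$X_0=\Big(1,1,1,\frac{1-\ell}{2k+1},1,0\Big),$$
and its Jacobian there has eigenvalues $0,0,0,-1,-1,-2k-1$. None is a positive integer. The Briot–Bouquet theorem therefore gives a unique solution with $X(0)=X_0$ that is analytic in $(R^2,\ell,b)$, including at $\ell=0$ and $b=0$.

For $\ell,b>0$ these are the **regular solutions**. They satisfy (2), because $\mathcal H$ is conserved and tends to zero at the centre. Evenness in $R$ makes the metric and spinors smooth at the origin. We normalize $\theta(-\infty)=0$.

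## 3. Shooting

Call a solution of (1)–(2) with $r,L,Q>0$ **admissible** on an interval if, on that interval,
$$a<1,\qquad |N|<1,\qquad y>0,\qquad\kappa>0 .$$
Then $L$, $B$ and $K$ increase, $K'>xQ/2$, and $\theta$ crosses multiples of $\pi/2$ only upwards.

Let $P=\{0<\ell<1,\ b>0\}$. For these parameters the regular solution is admissible near the centre, and $\theta>0$ there.

**Lemma 1 (exit).** A regular solution with parameters in $P$ is either admissible on $\mathbb R$, or ceases to be admissible at a finite time at which $a=1$ or $N=-1$. At that time
$$\theta\in(j\pi-\pi/4,\ j\pi+\pi/2)$$
for a unique $j\ge0$. The set $E_j$ of parameters that exit with a given $j$ is open.

*Proof.* There is no blow-up while the solution is admissible. Indeed, on a bounded interval $r$ and $x$ are bounded, $Q$ is bounded by (3), $J$ is bounded because $B$ increases, and $y'\le(x+r)J$.

The solution cannot reach $y=0$, since $K$ increases. It cannot reach $N=1$, where $N'<0$. It cannot reach $\kappa=0$ while $|N|<1$ and $a\le1$, since then $2\kappa'\ge1-N^2>0$. So the exit occurs at $a=1$ or $N=-1$.

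If $a=1$, then $\cos2\theta>0$, and $a'>0$ by (6). If $N=-1$, then $N'<0$. In that case (2) gives $\theta'<0$, so $\sin2\theta>0$. In both cases $\theta$ lies in one of the stated disjoint intervals and the crossing is transversal. Hence $E_j$ is open. ∎

**Lemma 2 (dichotomy).** A solution that is admissible on a half-line $[\tau_*,\infty)$ satisfies one of the following.

1. $L<1$ throughout, and $\theta\to\infty$.
2. $L>1$ eventually, and $U>0$ wherever $L\ge1$. Moreover $N\to1$, $re^{-\tau}$ has a positive limit, $L,K,M$ have finite limits with $K_\infty=L_\infty M_\infty$, and $Q\le CU\le Ce^{-\beta r}$ for large $\tau$ and some $\beta>0$.

*Proof.* Suppose $L<1$ throughout. By (4), $1/r$ is integrable. Since $|N|<1$, this implies $r\to\infty$, and
$$1-L\ge K\int_\tau^\infty \frac{d\tau'}{r}\ge \frac Kr .$$
Thus $x-r\ge K$, and
$$\theta'=x-r+2r\sin^2\theta-k\sin2\theta\ge K-\frac{k^2}{2r}.$$
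Since $K$ is positive and increasing, $\theta\to\infty$.

Otherwise $L>1$ eventually, and $U$ decreases strictly there. Suppose $U\le0$ at a point with $L\ge1$. Afterwards $\theta$ stays in some interval $(j\pi-\pi/2,j\pi)$, with $\theta'>k|\sin2\theta|$. So $\theta\to j\pi$ and eventually $a>1$, a contradiction. Hence $U>0$ wherever $L\ge1$.

Fix $T$ with $\beta:=1-1/L(T)>0$. For $\tau\ge T$,
$$-U'\ge2\beta rQ,\qquad \int_\tau^\infty rQ\le \frac{U(\tau)}{2\beta},\qquad K'\le\tfrac32rQ,\qquad D\le \frac{rQ}{B(T)}.\tag{9}$$
So $K$ is bounded and $D$ is integrable. By (1), $1-N^2$ is integrable and $N\to\pm1$.

Suppose $N\to-1$. Then $r,x\to0$, so $S'\ge Q$ eventually. Since $S<Q/L$ and $U$ is bounded, $S$ is bounded above. Thus $Q$ is integrable, and so is $Q\theta'$. But when $N<0$, (2) and $y>-N$ give $Q\theta'<-B\le-B(T)$. This is a contradiction.

Hence $N\to1$ and $1-N$ is integrable. This gives the limit of $re^{-\tau}$, and by (4) those of $L$ and $M$. As $Q\ge U$, (9) gives exponential decay of $U$ in $r$. Integrating $Q'\ge-2(k+r)Q$ from infinity and using (9) gives $Q\le CU$. Finally $\mathcal H=0$ gives $K_\infty=L_\infty M_\infty$. ∎

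**Lemma 3 (tails).** Suppose solutions of type 2 converge locally uniformly to a solution of type 2. Then $L_\infty$, $K_\infty$, $M_\infty$ and $\int_{\tau_*}^\infty xQ$ converge. On a common half-line, $N\ge\frac12$ and $Q\le CU\le Ce^{-\beta r}$ hold with uniform constants.

*Proof.* Choose $T$ so large that the limit has $L(T)>1$ and $N(T)>3/4$, with $U(T)$ and $1/r(T)$ small. The same holds for late terms of the sequence. By (9) and $N'\ge-D/2$, we have $N\ge\frac12$ on $[T,\infty)$. Also
$$K_\infty-K(T)\le CU(T),\qquad L_\infty-L(T)\le 2K_\infty/r(T).$$
All tails are therefore uniformly small, and the decay argument of Lemma 2 is uniform. ∎

Regular solutions of type 2 are solitons. Conversely, every soliton is admissible, as we now check.

Where $L\ge1$, the function $U$ is nonincreasing and tends to $0$. It cannot vanish on a half-line, by (3) and (4). So $U>0$ there, and in particular $\ell<1$. If $a\ge1$ at some point, (6) shows that $a$ increases strictly from then on. Then eventually $\theta'\le-\epsilon x$ for some $\epsilon>0$, contradicting $U>0$. Also $N$ cannot return from $N\le-1$. By Lemma 1 the soliton is admissible.

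Thus $P$ is the disjoint union of the sets $E_j$, the sets $Z_j$, and the set $E_\infty$ of type 1 solutions. For a soliton in $Z_n$, let $\tau_1$ be the time at which $L=1$. Then
$$0<\theta<n\pi+\tfrac\pi2\ \text{ on }\mathbb R,\qquad \theta>n\pi\ \text{ on }[\tau_1,\infty).\tag{10}$$
The quantities $L_\infty,M_\infty,z,\mathcal N$ are continuous on $Z_n$, by Lemma 3 and the bound $\int_{-\infty}^\tau xQ\le2K(\tau)$.

Define
$$\mathcal O_-=\bigcup_{j\le n}E_j\cup\bigcup_{j<n}Z_j,\qquad \mathcal O_+=P\setminus(\mathcal O_-\cup Z_n).$$

**Lemma 4.**

(a) The sets $\mathcal O_\pm$ are open.

(b) For each $\ell_0<1$ there is $b_0>0$ with $(0,\ell_0]\times(0,b_0)\subset\mathcal O_+$.

(c) For each $b>0$, all points of $P$ near $(1,b)$ lie in $E_0$.

*Proof.* (a) Take a point of $Z_j$ and a time $T>\tau_1$. Nearby solutions are admissible up to $T$, with $L(T)>1$ and $\theta(T)\in(j\pi,j\pi+\pi/2)$. While they remain admissible, $\theta$ stays above $j\pi$. It also stays below $(j+1)\pi$, where we would have $a=L>1$. By Lemmas 1 and 2, they lie in $E_j\cup Z_j\cup E_{j+1}$.

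A solution that is admissible until $\theta>(n+1)\pi$ lies in $\mathcal O_+$. This is an open condition, and it holds on $E_\infty$. Together with Lemma 1, this proves (a).

(b) At $b=0$ we have $N=1$, $y=0$, $a\le\ell$ and $\theta'\ge(1-\ell)R-k$. So $\theta\to\infty$. Now use continuous dependence near the compact set $[0,\ell_0]\times\{0\}$, and Lemma 1.

(c) At $\ell=1$, the expansion at the centre gives
$$L-1\sim \frac{bR^{2k}}{4k(2k+1)},\qquad\theta=O(R^{2k+1}).$$
So $a>1$ for small $R>0$. Nearby solutions with $\ell<1$ therefore exit while $|\theta|<\pi/4$. ∎

## 4. A priori estimates

In this section the solution is a soliton in $Z_n$. Constants $C$ depend only on $k$ and $n$. By (3) and (4),
$$K'\le-\frac{L+2}{4(L-1)}\,U'\qquad\text{where }L>1.\tag{11}$$

**Lemma 5.** Everywhere, $U\le2K$, $y\le30$ and $J\le C$.

*Proof.* We have $(2K-U)'=2x(Q-S)+r(2Q-S)\ge0$, so $U\le2K$. Where $L\le1$, we have $|U'|\le4xQ\le8K'$. Elsewhere $U>0$. Hence $|U|\le8K$ everywhere.

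Where $L\le2$, we have $a\ge-2$, so
$$(y+4N)'\le2-\kappa y\le2-y(y-1).$$
The right side is negative when $y+4N\ge6$, and the initial value of $y+4N$ is $4$. So $y+4N<6$ and $y<10$ in this region. If $L$ reaches $2$ at a time $\tau_2$, then (11) gives $K\le (K+U)(\tau_2)\le3K(\tau_2)$ afterwards. Since $B$ increases, $y\le30$.

Since $J\le(|S|+|U|)/B$, it remains to bound $s=S/B$. Put $h=s-4N$. By (1) and (3),
$$h'\ge2|s|-\kappa s-2,\qquad h(\pm\infty)=-4 .$$
If $h\le-5$, then $s<-1$ and $h'>0$. So $h>-5$ everywhere.

If $h>4$, then $s>0$ and $a>0$, and (5) gives
$$(\ln h-\zeta)'\ge1-\kappa+\tfrac34\kappa^2-\frac Ch\ge\frac23-\frac Ch .$$
The function $\zeta$ is uniformly bounded. If $h$ exceeded a sufficiently large constant at one point, $\ln h-\zeta$ would increase to infinity. This contradicts $h(\infty)=-4$. ∎

**Lemma 6 (the core).** There are $\varepsilon,b_1>0$, independent of the soliton, with the following properties. The set $\{x+r\le\varepsilon\}$ is a half-line $(-\infty,\tau_0]$, on which $\xi\ge\frac12$. Moreover $L(\tau_0)\le2\ell$ and $b\le b_1$.

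*Proof.* Suppose there were solitons and points with $x+r\to0$ and $\xi<\frac12$. Translate these points to $\tau=0$. By Lemma 5, a subsequence of the reduced states converges to a bounded solution on $\mathbb R$ with $x=r=0$ and $\kappa\ge0$.

By (8), boundedness forces $\hat v=0$. If $\hat u\ne0$, then (5) and (8) give $(\ln\hat u^2-\zeta)'\ge\frac23$, which contradicts boundedness. So $J=0$. Then (V) and $\kappa\ge0$ give $N=1$ and $y=0$, contradicting $\xi(0)\le\frac12$.

For small $\varepsilon$, therefore, $x+r\le\varepsilon$ implies $N\ge\xi\ge\frac12$ and $(x+r)'\ge\frac12(x+r)$. So this set is a half-line. On it,
$$y'\le C(x+r)-y/2,\qquad 0<\theta\le\int_{-\infty}^\tau(x+r)\le2(x+r).$$
The first inequality gives $\int_{-\infty}^{\tau_0}y\le C\varepsilon$, so $L(\tau_0)\le2\ell$ if $\varepsilon$ is small. The second gives
$$\big(\ln(Dx^{-2k})\big)'=2k(\cos2\theta-N)+(2k-2)y-2r\sin2\theta\ge-C(x+r).$$
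Hence $b\le C(Dx^{-2k})(\tau_0)$. This is bounded, because $\varepsilon/3\le x(\tau_0)\le\varepsilon$ and $J\le C$. ∎

**Lemma 7.** Everywhere, $x^2-r^2\le C$.

*Proof.* Fix $\bar\tau$ with $L(\bar\tau)<1$, and let $\lambda$ be the value of $\sqrt{(x+r)/(x-r)}$ there. The polar angle $\vartheta$ of $(u,\lambda v)$ lies in $(0,(n+1)\pi)$ by (10), and
$$\vartheta'=\lambda(x-r)\cos^2\vartheta+\lambda^{-1}(x+r)\sin^2\vartheta-k\sin2\vartheta .$$
On $[\bar\tau-1,\bar\tau]$, each of $x\pm r=r(1/L\pm1)$ is at least one third of its value at $\bar\tau$. Integrating gives $\frac13\sqrt{x^2-r^2}\,(\bar\tau)\le k+(n+1)\pi$. ∎

A subscript $1$ on a function now denotes its value at $\tau_1$. Note that $x_1=B_1=r_1$.

**Lemma 8 (mass bound).** Let $\eta=\min(1-\ell,r_1^{-2})$. Then
$$K_\infty\le Cr_1\eta\le C\min\big(\sqrt{1-\ell},\,1/r_1\big).$$
If $\eta$ is sufficiently small, then also $L_\infty-1\le C\eta$.

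*Proof.* **Step 1: the region near $\tau_1$.** Put $w=(1+r)v$ and $F=u^2+w^2$. Then
$$u'=ku-\frac{x+r}{1+r}\,w,\qquad w'=(1+r)(x-r)u+\Big(\frac{Nr}{1+r}-k\Big)w .$$
By Lemma 7 the coefficients are bounded where $L\le1$. So $F$ is comparable to $F_1$ on $[\tau_1-2,\tau_1]$.

We claim that $\int_{\tau_1-2}^{\tau_1-1}Q\ge F_1/C$. If $r_1\le1$, this holds because $Q$ is comparable to $F$. If $r_1\ge1$, then $(x+r)/(1+r)\ge1/C$ on this interval. Suppose $\int u^2$ were very small relative to $F_1$. By the Lipschitz bound, $|u|$ would be uniformly small relative to $\sqrt{F_1}$. Then $w$, and hence $u'$, would have a fixed sign and size at least $\sqrt{F_1}/C$. This contradicts the smallness of $u$ and proves the claim.

It follows that $K_-:=K(\tau_1-1)\ge r_1F_1/C$. On the other hand, (4) and Lemma 7 give
$$\frac{K_-}{3r_1}\le1-L(\tau_1-1)\le C\eta .$$
On $[\tau_1-1,\tau_1+1]$ we have $x+r\le Cr_1$ and $Q\le CF_1$. For $\tau>\tau_1$ the latter follows from $Q'\le2kQ$. Therefore
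$$K(\tau_1+1)+r_1F_1\le CK_-\le Cr_1\eta .\tag{12}$$

**Step 2: the exterior.** We have $U_1\le F_1/(1+r_1)\le CK_1/r_1^2$. Also $U'\le4(1-\ell)K'$. Hence $U_1\le C\eta K_1$. For $\tau\ge\tau_1+1$, (4) gives $L-1\ge K_1/(3r_1)$. So (11) yields
$$K_\infty\le K(\tau_1+1)+CU_1(1+r_1/K_1)\le Cr_1\eta ,$$
where we used $K_1\le30r_1$.

**Step 3: the redshift.** At $\tau_1$, (12) gives $y\le C\eta$ and $|J\theta'|=|2v^2-kU/r_1|\le C\eta$. For small $\eta$, (2) and $\kappa>0$ then imply $N_1\ge1-C\eta$. Moreover
$$\int_{\tau_1}^\infty D\le2K_\infty/r_1\le C\eta.$$
So $N\ge\frac12$ on $[\tau_1,\infty)$, and $L_\infty-1\le2K_\infty/r_1\le C\eta$. ∎

## 5. Solitons of every redshift

We use a classical theorem [11, Ch. V, §14]: *if a closed subset of the plane separates two points, then one of its components separates them.*

**Lemma 9.** For each $\bar\ell\in(0,1]$, the set $Z_n\cap\{\ell<\bar\ell\}$ has a component on which $\ell$ takes every value in $(0,\bar\ell)$.

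*Proof.* The set $P\cap\{b>b_1\}$ is connected. It misses $Z_n$ by Lemma 6 and meets $E_0$ by Lemma 4(c). So it lies in $\mathcal O_-$. The union of the rectangles in Lemma 4(b) lies in $\mathcal O_+$.

Restrict both sets to the strip $(0,\bar\ell)\times(0,\infty)$, which is homeomorphic to the plane. Both are connected, and both meet every vertical line of the strip. By Lemma 4(a), $Z_n$ is closed in the strip and separates them. Hence one component separates them, and that component meets every vertical line. ∎

**Proof of Theorem 1.** Take $\bar\ell=1$ in Lemma 9. As $\ell\to1$, Lemma 8 gives $L_\infty\to1$ and $M_\infty\le K_\infty\to0$, so $z\to0$. As $\ell\to0$, we have $z>1/\ell-1\to\infty$. By continuity, $z$ takes every positive value.

For $k=1$ the central density is $m^2b/(8\pi G\ell^2)$. It tends to infinity as $\ell\to0$, by Lemma 4(b). It tends to zero as $\ell\to1$, by Lemma 4(c) and $b\le b_1$. ∎

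**The area radius is monotone when $z\le\sqrt2$.** Suppose $N$ has a first zero $\bar\tau$. Before it, $y<\kappa$, so (5) gives $2\kappa'\ge1-2\kappa^2$. Hence $y(\bar\tau)=\kappa(\bar\tau)\ge1/\sqrt2$. After it, $2N'\le1-N^2$ gives $r\le r(\bar\tau)\cosh^2\frac{\tau-\bar\tau}2$. By (4),
$$L_\infty>L(\bar\tau)+2K(\bar\tau)/r(\bar\tau)\ge(1+\sqrt2)\,\ell .$$
So $z>\sqrt2$.

## 6. The limit of infinite redshift

**Lemma 10.** For solitons in $Z_n$ with $\ell\le\frac18$, the numbers $r_1$ and $K_1$ lie in $[1/C,C]$. On $[\tau_0,\tau_1]$,
$$\varepsilon/2\le x\le C,\qquad L\le Ce^{-(\tau_1-\tau)/C}.$$
Moreover $\tau_1-\tau_0\to\infty$ as $\ell\to0$.

*Proof.* By (5) and Lemma 5, $1\le2\kappa'+C(\kappa+y)$. So every interval $I$ satisfies
$$|I|\le C(1+\Delta_I\ln B+\Delta_I\ln L),\tag{13}$$
where $\Delta_I$ denotes the increment over $I$.

By Lemma 6, $L(\tau_0)\le\frac14$ and $x\ge\varepsilon/2$ on $[\tau_0,\tau_1]$. By Lemma 7, $x\le C$ where $L\le\frac12$. Since $B=xL^2$, (13) bounds the length of the interval on which $\frac14\le L\le\frac12$. So $y\ge1/C$ at some point of that interval, and hence $K_1\ge1/C$.

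Lemma 8 now gives $r_1\le C$ and $K_1\le C$. Where $\frac12\le L\le1$, we have $x=B/L^2\le4r_1$. This completes the bounds on $x$, and (13) then gives the bound on $L$. Finally $30(\tau_1-\tau_0)\ge\ln(1/(2\ell))$. ∎

At $r=0$ the reduced system is the massless Einstein–Dirac system. It has the equilibrium
$$p_*:\qquad r=0,\quad N=y=k\cos2\theta=\frac1{\sqrt3},\quad x=k\sin2\theta=\sqrt{k^2-\tfrac13},\quad D=\frac23 .$$
We identify states that differ by the sign of the spinor. Let $\theta_*\in(0,\pi/2)$ be the angle at $p_*$.

**Lemma 11 (Liouville theorem).** Consider a bounded solution on $\mathbb R$ of the constrained reduced system with
$$r\equiv0,\qquad x\ge\varepsilon/2,\qquad |N|\le1,\qquad y\ge0,\qquad \kappa\ge0,\qquad 2\hat u\hat v\le2y .$$
If $\hat u\hat v$ does not change sign, then the solution is $p_*$.

*Proof.* By (V), $J\equiv0$ would give $x'=\pm x$, contradicting boundedness. The same applies to all limits of translates, so $J$ is bounded away from zero.

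At multiples of $\pi/2$ we have $\theta'=x>0$, so $\theta$ stays in one quadrant. If $\sin2\theta\le0$ there, then $\theta'\ge\varepsilon/2$, which is impossible. So we may assume $0<\theta<\pi/2$.

Equations (2), (5) and (8) give, with $\gamma=k\cos2\theta$,
$$\zeta'=1-\frac{\zeta^2-\zeta\xi+\xi^2}3,\qquad J\theta'=\frac{\zeta^2-\xi^2}3-1,\qquad \frac{J'}J=2\gamma-\frac{2\zeta-\xi}3 .$$
Since $\zeta'\le1-\zeta^2/4$ and $\zeta$ is bounded on $\mathbb R$, we have $\zeta\le2$. Also $\zeta=\kappa+N\ge-1$ and $y\le\zeta+2$.

Put $d=\zeta-\sqrt3$ and $s=\zeta+\sqrt3$, and define
$$H=x^{-1/3}\Big(\zeta+\frac{d^2}3+J(\theta-\theta_*)\Big).$$
The three equations above, with $x'=\xi x$, give
$$3x^{1/3}H'=-2\Big(1+\frac d3\Big)\xi^2+\frac{sd\,\xi}3-\frac{2sd^2}3+6J(\theta-\theta_*)\Big(\gamma-\frac\zeta3\Big).\tag{14}$$

The last term is positive only if $\gamma$ lies between $1/\sqrt3$ and $\zeta/3$. In that case $|k\cos2\theta|\le\frac23$ for all angles between $\theta$ and $\theta_*$. For these angles, $k\sin 2\theta\ge\sigma:=\sqrt{k^2-4/9}$. Hence
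$$J\le\frac{2ky}\sigma,\qquad|\theta-\theta_*|\le\frac{|\gamma-1/\sqrt3|}{2\sigma},\qquad \Big|\gamma-\frac1{\sqrt3}\Big|\,\Big|\gamma-\frac\zeta3\Big|\le\frac{d^2}{36}.$$
So the last term of (14) is always at most
$$\frac{k\,y\,d^2}{6\sigma^2}\le\frac3{10}(\zeta+2)\,d^2 .$$

For $\zeta\ge-1$ we have $1+d/3\ge s/9$ and $\frac3{10}(\zeta+2)\le\frac5{12}s$. Therefore
$$3x^{1/3}H'\le-s\Big(\frac29\xi^2-\frac13\,\xi d+\frac14d^2\Big).$$
The quadratic form is positive definite, and $s\ge\sqrt3-1$.

On the $\alpha$- and $\omega$-limit sets $H$ is constant, so $\xi=d=0$ there. This gives in turn $N=y=1/\sqrt3$, $D=\frac23$, $\theta'=0$, constant $x$ and $J$, and $\gamma=1/\sqrt3$. So both limit sets equal $\{p_*\}$. Then $H$ is constant on the whole solution, which is therefore $p_*$. ∎

**Proof of Theorems 2 and 3.** First take a sequence in $Z_n$ with $\ell\to0$, and translate so that $\tau_1=0$. By Lemmas 5 and 10, a subsequence converges locally uniformly to a solution on $\mathbb R$ with $x,r>0$, $L(0)=1$ and $K(0)>0$. By (V) its spinor is nonzero, so $Q>0$ everywhere.

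The limit satisfies the non-strict admissibility inequalities. Since $K'>0$, we have $y>0$. Each of the equalities $a=1$, $N=\pm1$, $\kappa=0$ would be crossed transversally, as in Lemma 1. So the limit is admissible on $\mathbb R$. It is of type 2, and by (10) it has at most $n$ nodes.

Lemma 3 gives the convergence of $L_\infty$ and $M_\infty$. It also gives that of $\mathcal N$, since $\int_{-\infty}^\tau xQ\le 60B(\tau)$ is uniformly small for very negative $\tau$, by Lemma 10.

By Lemmas 5 and 10, every limit of translates of the limit solution towards $\tau=-\infty$ satisfies the hypotheses of Lemma 11. So its reduced state tends to $p_*$, which gives the asymptotics in Theorem 3.

This argument shows that $L_\infty$ stays bounded on $Z_n$ as $\ell\to0$. It stays bounded as $\ell\to1$ by Lemma 8. The part of $Z_n$ over a compact subinterval of $(0,1)$ is compact, by Lemmas 4 and 6. So $1<L_\infty\le C$ on $Z_n$. In particular $z\to\infty$ if and only if $\ell\to0$, and Theorem 3 follows.

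By Lemma 8,
$$M_\infty\le K_\infty\le C\sqrt{1-\ell},\qquad \mathcal N\le2K_\infty\le C\sqrt{1-\ell}.$$
On the connected set of Theorem 1, $\mathcal N$ is positive and continuous, and tends to zero as $\ell\to1$. The normalization $\mathcal N=4kGm^2$ now gives Theorem 2. ∎

## 7. Infinitely many zero modes

We compare two Lagrangian planes of linearized solutions: those regular at the centre, and those satisfying the condition at infinity.

### Angles of Lagrangian planes

Write a Lagrangian plane in $\mathbb R^6=\mathbb C^3$ as $V\mathbb R^3$ with $V$ unitary. The matrix $W=VV^{\mathsf T}$ depends only on the plane. The *angle* of the plane is $\arg\det W$, defined modulo $2\pi$ (see [12]). The dimension of the intersection of two planes is the multiplicity of the eigenvalue $1$ of $W_1W_2^{-1}$. This has the following consequence.

**(A)** *If two continuous families of Lagrangian planes intersect in constant dimension, then the difference of their angles has a continuous real lift with values in $[0,6\pi]$.*

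The lift is the sum of the arguments, taken in $(0,2\pi)$, of the eigenvalues other than $1$.

For solutions of the linearization of (1), use the coordinates
$$q=(\delta\ln r,\ \delta\ln L,\ \delta\theta),\qquad p=B^{-1}\big(\delta(2B\kappa),\ \delta(2BN),\ -\delta Q\big).$$
By (7), $\Omega$ is $B$ times the standard form. The linearized equations read $(q,p)'=\mathcal A\,(q,p)$, where $\mathcal A$ is polynomial in $x,r,N,y,J,\cos2\theta,\sin2\theta$. The matrix $\mathcal A+\frac\kappa2I$ is Hamiltonian, so the flow preserves Lagrangian planes.

From now on we consider solitons in $Z_n$ with $\ell\le\frac18$. Put $T=\tau_1+T_0$, where $T_0$ is a large constant fixed below.

### The regular plane

Let $\mathcal R(\tau)$ be the span of the derivatives $\partial_\tau$, $\ell\partial_\ell$, $b\partial_b$ of the regular solution. Divide the last by $J$. As $R\to0$, their coordinates $(q;p)$ tend to
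$$(1,0,0;\,2,2,0),\qquad(1,1,0;\,4,4,0),\qquad(0,0,0;\,0,0,-1).$$
This follows from §2, since $b$ first enters $X$ at order $R^{2k}$ and $J\sim bR^{2k-1}$.

So $\mathcal R$ is three-dimensional. It is Lagrangian, because $\Omega$ is conserved and $B\to0$ at the centre.

The limits are uniform on the rectangle $[0,\frac18]\times[b_0,b_1]$, which contains our solitons. At a fixed small radius $R_0$, the angle of $\mathcal R$ therefore has a bounded continuous lift on this rectangle. Continue the lift in $\tau$ up to $T$, and call the result $\Theta$. It is a continuous function of the soliton.

**Lemma 12.** $|\Theta|\to\infty$ as $\ell\to0$.

*Proof.* Let $\mathcal A_*$ be the value of $\mathcal A$ at $p_*$, and put $c=1/\sqrt3$. The scaling direction $\delta\ln r=\delta\ln L$ gives the eigenvalue $0$. The linearized constraint is a left eigenvector with eigenvalue $-2c$.

To find the other four eigenvalues, impose the linearized constraint and work modulo scaling. Write $\delta\theta=x\phi$, and let $\lambda$ stand for $d/d\tau$. The equations for $\theta$, $x$, $N$ and the constraint give
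$$\delta\ln x=(\lambda+2c)\phi,\qquad \delta N=\tfrac13\lambda(\lambda+3c)\phi,$$
$$\delta y=-\tfrac13\lambda(2\lambda+3c)\phi,\qquad \delta D=-2(\lambda+c)\,\delta N .$$
The equation $D'=2D(k\cos2\theta-y)$ gives $\lambda\,\delta D=-\frac43(2x^2\phi+\delta y)$. So the characteristic equation is
$$\Lambda^2+\Lambda=4\big(k^2-\tfrac13\big),\qquad\Lambda=\lambda(\lambda+2c).$$
One root $\Lambda$ is positive, and the other is less than $-1$. Since $(\lambda+c)^2=\Lambda+\frac13$, the Hamiltonian matrix $\mathcal A_*+cI$ has one pair of eigenvalues $\pm i\nu$ with $\nu>0$. Its other four eigenvalues are real and nonzero.

Under $e^{t\mathcal A_*}$, the angle of every Lagrangian plane changes by $\pm2\nu t+O(1)$, with a fixed sign and a uniform error. To see this, note that by (A) the change is independent of the plane up to a bounded error. It is also independent of the symplectic basis up to a bounded error, since the symplectic group is connected and the Lagrangian Grassmannian is compact. Now take the sum of the unstable subspace of $\mathcal A_*+cI$ and a line in its elliptic plane, for which the assertion is immediate.

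Hence there are $t_0>0$ and a neighbourhood $\mathcal U$ of $p_*$ with the following property. Over any interval of length $t_0$ on which the reduced state stays in $\mathcal U$, the angle of every Lagrangian plane changes by at least $1$, always in the same direction.

There is a constant $C_0$ such that the state lies in $\mathcal U$ at every point of $[\tau_0,\tau_1]$ farther than $C_0$ from $\tau_0$, from $\tau_1$, and from the $2n$ zeros of $U$. Otherwise Lemmas 5 and 10 would produce a limit of translates contradicting Lemma 11.

By Lemma 6, $\tau_0-\ln R_0$ is bounded. The matrix $\mathcal A$ is uniformly bounded on $[\ln R_0,T]$. So the exceptional intervals contribute a bounded amount to $\Theta$. The lemma follows because $\tau_1-\tau_0\to\infty$. ∎

### The planes at infinity

By the compactness shown in §6 and by Lemma 3, we can choose $T_0$ so that on $[T,\infty)$, uniformly in the soliton,
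$$N\ge\tfrac12,\qquad Q\le CU\le Ce^{-\beta r},\qquad L,M,K\le C,\qquad \Gamma:=r\sin2\theta-k\cos2\theta\ge r/C .$$
Increasing $T_0$ makes $r(T)$ as large as we wish. Use the variables $Y=(\ln r,L,M,K)$, $\theta$ and $\ln Q$, so that $N=\sqrt{1-2M/r}$. By (2)–(4), the linearized equations take the form
$$\begin{aligned}\delta Y'&=O(r^{-1})\,\delta Y+O(re^{-\beta r})\,(\delta\theta,\delta\ln Q),\\ \delta\theta'&=2\Gamma\,\delta\theta+O(r)\,\delta Y,\\ (\delta\ln Q)'&=O(r)\,(\delta Y,\delta\theta).\end{aligned}$$

Let $\mathcal T$ be the space of solutions that grow at most polynomially in $r$. For such a solution, the first equation shows that $\delta Y$ is bounded and converges. Also $\delta u$ and $\delta v$ decay exponentially.

The homogeneous solution of the second equation grows exponentially in $r$. So $\delta\theta$ is obtained from $\delta Y$ by integrating from infinity, and
$$|\delta\theta|\le C\sup|\delta Y|,\qquad|\delta\ln Q|\le|\delta\ln Q(T)|+Cr\sup|\delta Y| .$$
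Substituting into the first equation gives a linear integral equation for $\delta Y$, whose operator has norm $O(1/r(T))$ in the supremum norm. For large $T_0$ it is uniquely solvable.

Thus $\mathcal T$ is five-dimensional, and is parametrized by $\delta Y(T)$ and $\delta\ln Q(T)$. It depends continuously on the soliton, because the tail bounds are uniform. If $\delta Q(T)=0$, then
$$|\delta Y(\infty)-\delta Y(T)|\le\frac{C}{r(T)}\,|\delta Y(T)| .\tag{15}$$

Rewrite (7) as $\Omega=2\,dN\wedge dB+2\,dK\wedge d\ln r-dQ\wedge d\theta$, and let $\tau\to\infty$. On $\mathcal T$ this gives
$$\delta\mathcal H=2\,\delta(K-LM)_\infty,\qquad \Omega=2\,\delta L_\infty\wedge\delta M_\infty+\delta\mathcal H\wedge(\delta\ln r)_\infty .$$
Recall that $\delta(\omega/m)=-\delta L_\infty/L_\infty^2$. For $(c_1,c_2)\ne(0,0)$, the space
$$\mathcal T_{c_1,c_2}=\{\delta\in\mathcal T:\ \delta\mathcal H=0,\ \ c_1\delta M_\infty+c_2\,\delta(\omega/m)=0\}$$
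is therefore isotropic and has dimension at least three. So it is Lagrangian. Since this holds for every $(c_1,c_2)$, the functionals $\delta\mathcal H,\delta M_\infty,\delta L_\infty$ are independent on $\mathcal T$.

**Lemma 13.** The angle of $\mathcal T_{c_1,c_2}$ at time $T$ has a bounded continuous lift, as a function of the soliton.

*Proof.* The plane $\mathcal T_{1,0}$ is transversal to the fixed Lagrangian plane $\{\delta r=\delta L=\delta Q=0\}$. Indeed, a common vector has $\delta M_\infty=0$ and $\delta K_\infty=M_\infty\delta L_\infty$. By (15), it then satisfies $|\delta Y(T)|\le C|\delta Y(T)|/r(T)$, so it vanishes when $T_0$ is large. Thus (A) gives the claim for $c_2=0$.

If $c_2\ne0$, then $\mathcal T_{c_1,c_2}$ meets $\mathcal T_{1,0}$ in dimension exactly two, and (A) applies again. ∎

**Proof of Theorem 4.** The intersection $\mathcal R\cap\mathcal T_{c_1,c_2}$ always contains $\partial_\tau$. If its dimension exceeds one, it contains a static zero mode of the required kind.

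Suppose that, for some $\bar\ell\le\frac18$, no soliton in $Z_n$ with $\ell<\bar\ell$ has such a mode. On the connected set of Lemma 9, the intersection then has constant dimension one. By (A) and Lemma 13, the angle of $\mathcal R(T)$ has a bounded continuous lift on this set.

Two continuous lifts on a connected set differ by a constant. So $\Theta$ is bounded there, contradicting Lemma 12. Hence the required modes occur along a sequence with $\ell\to0$, that is, with $z\to\infty$. ∎

## References

1. F. Finster, J. Smoller, S.-T. Yau, *Particlelike solutions of the Einstein–Dirac equations*, Phys. Rev. D 59 (1999), 104020.
2. P. E. D. Leith, C. A. Hooley, K. Horne, D. G. Dritschel, *Fermion self-trapping in the optical geometry of Einstein–Dirac solitons*, arXiv:2002.02747.
3. D. Bakucz Canário, S. Lloyd, K. Horne, C. A. Hooley, *Infinite-redshift localized states of Dirac fermions under Einsteinian gravity*, arXiv:2008.10455.
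4. H. Andréasson, J. Blomqvist, *The transition to phenomenological behaviour of static solutions of the Einstein–Dirac system for an increasing number of fermions*, Class. Quantum Grav. 42 (2025), arXiv:2503.15995.
5. E. J. Bird, *A proof of existence of particle-like solutions of Einstein Dirac equations*, Ph.D. thesis, University of Michigan, 2005.
6. D. Stuart, *Existence and Newtonian limit of nonlinear bound states in the Einstein–Dirac system*, arXiv:0906.4661.
7. S. Rota Nodari, *Perturbation method for particlelike solutions of Einstein–Dirac equations*, arXiv:0906.5043.
8. P. Bizoń, A. Wasserman, *On existence of mini-boson stars*, Comm. Math. Phys. 215 (2000), 357–373.
9. P. Breitenlohner, P. Forgács, D. Maison, *Static spherically symmetric solutions of the Einstein–Yang–Mills equations*, Comm. Math. Phys. 163 (1994), 141–172.
10. E. N. Dancer, *Infinitely many turning points for some supercritical problems*, Ann. Mat. Pura Appl. 178 (2000), 225–233.
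11. M. H. A. Newman, *Elements of the Topology of Plane Sets of Points*, 2nd ed., Cambridge University Press, 1951.
12. V. I. Arnold, *Characteristic class entering in quantization conditions*, Funct. Anal. Appl. 1 (1967), 1–13.
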